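\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\hg}{\tfrac{\gamma}{2}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Exact current large deviations of the XX chain\\ with dephasing and reservoirs}\\[4ex]
\begin{minipage}{13cm}
\begin{center}\textbf{Abstract}\end{center}
\vspace{-3mm}
\textit{We compute the large deviations of the current in the XX chain with dephasing placed between two reservoirs. For every length and all rates, the cumulant generating function is obtained from a nested Bethe ansatz with an inhomogeneous Baxter equation. We also prove a Lee--Yang theorem for the transferred charge. These two results give the limit of long chains, uniformly in the rates. The limit is explicit and describes the whole crossover from ballistic to diffusive transport.}
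\end{minipage}\vspace{0.5cm}
\end{center}
MSC numbers (2020): 82B23 ; 82C10 ; 60F10

\section*{Introduction}

The XX chain with dephasing, driven by two reservoirs, is a basic model of diffusive transport in an open quantum system. Its stationary state and its mean current were found in \cite{Z10}. Its Lindblad generator was identified in \cite{MEP} with a Hubbard chain with imaginary interaction. It was also observed there that the reservoirs become boundary magnetic fields, for which Bethe equations are known \cite{LCYSW}. The Bethe ansatz has since been applied to the two-point function \cite{Alba}.

Much less is known about the fluctuations of the current. Without dephasing, the large deviation function of a long chain was obtained in \cite{Z14a}. With dephasing, the exact results stop at the second cumulant \cite{Z14b}. Numerical data \cite{Z14b} and hydrodynamic or perturbative arguments \cite{CGLP,CRD} indicate that a long chain has the statistics of the symmetric exclusion process \cite{DDR}, as the additivity principle \cite{BD} predicts. An exact solution was found recently in another setting, the infinite line without reservoirs started from a step profile \cite{IFS}. In this paper we solve the stationary problem between reservoirs. We determine all the cumulants for any length $L$ and any rates. We then obtain the full generating function for large $L$, whatever the ratio between $L$ and the dephasing length.

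Section \ref{sec:model} defines the model and states the results. In section \ref{sec:ba}, we pass to the Hubbard chain, introduce a transfer matrix and construct the Bethe vector. The remaining proofs are gathered in section \ref{sec:proofs}.

\section{XX chain with dephasing and its current fluctuations\label{sec:model}}

We consider fermions $c_1,\dots,c_L$, with $L\geq2$, $n_j=c_j^\dagger c_j$ and $H=\sum_{j=1}^{L-1}(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)$. Put $\cD_s[X]\varrho=e^sX\varrho X^\dagger-\frac12\{X^\dagger X,\varrho\}$ and
\begin{align}
\cL_s=-i[H,\cdot\,]+\gamma\sum_{j=1}^L\cD_0[n_j]&+2g\big(\rho_a\cD_s[c_1^\dagger]+(1-\rho_a)\cD_{-s}[c_1]\big)\nonumber\\
&+2g'\big(\rho_b\cD_0[c_L^\dagger]+(1-\rho_b)\cD_0[c_L]\big)\;.\label{eq:L}
\end{align}
The density matrix evolves with $\cL_0$. Here $\gamma>0$ is the dephasing rate, $g,g'>0$ are the couplings to the reservoirs and $\rho_a,\rho_b\in[0,1]$ are their densities. On density matrices commuting with the number of particles, the Jordan--Wigner transformation turns this model into the XX chain.

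We start from the product state $\varrho_0$ of density $\rho_b$. Let $J_t$ be the net number of particles received from the left reservoir up to time $t$. Its generating function is $Z_t=\mathbb E\,e^{sJ_t}=\Tr(e^{t\cL_s}\varrho_0)$. We use the notations
\begin{gather}
\omega=\rho_a(1-\rho_b)(e^s-1)+\rho_b(1-\rho_a)(e^{-s}-1)\;,\\
p=g+\frac1g\;,\qquad p'=g'+\frac1{g'}\;,\qquad M_k=p+p'+(L-k)\gamma\;.
\end{gather}
For real $s$, we have $1+\omega=(1-\rho_a+\rho_ae^s)(1-\rho_b+\rho_be^{-s})>0$.

\paragraph{Zeros of the generating function.}
There are numbers $T_i(t)\in(0,1]$, independent of $s$, $\rho_a$ and $\rho_b$, such that $\sum_iT_i(t)<\infty$ and
\begin{equation}\label{eq:prod}
Z_t=\prod_i\big(1+\omega\,T_i(t)\big)\;.
\end{equation}
Moreover, the limit
\begin{equation}\label{eq:lam}
\lambda(\omega)=\lim_{t\to\infty}\frac1t\log Z_t=\sum_{n\geq1}\lambda_n\,\omega^n
\end{equation}
exists and is analytic in $\cU=\CC\setminus(-\infty,-1]$, the series being valid for $|\omega|<1$. The coefficients $\lambda_n$ therefore determine $\lambda$ for all real $s$. By the G\"artner--Ellis theorem, $J_t/t$ satisfies a large deviation principle whose rate function is the Legendre transform of $s\mapsto\lambda(\omega)$.

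A product of the form \eqref{eq:prod} is known for coherent free fermions \cite{AI}; we show that it survives dephasing. The reduction to the single variable $\omega$ appears in \cite{DDR} for the exclusion process and in \cite{IFS} for the infinite chain.

\paragraph{Exact solution at finite size.}
Introduce a variable $x$ and
\begin{equation}
u=x+\frac1x\;,\qquad E=x-\frac1x\;,\qquad b(x)=\frac{x^L(x-g)(x-g')}{1+x^2}\;.
\end{equation}
The unknowns are three polynomials:
\begin{itemize}
\item $D(E)=\prod_{j=1}^L(E-E_j)$;
\item $Q(w)=1+\dots+q\,w^{2L}$, which is even;
\item $\tau(w)=(2+4\omega)w^{2L+2}+\dots$, which is even.
\end{itemize}
Since $u^2=E^2+4$, the product $\Phi(u)=(-1)^LD(E)D(-E)$ is an even monic polynomial in $u$. We set
\begin{equation}
a(w)=\Big(1+\frac\gamma{2w}\Big)\big(w+p-\hg\big)\big(w+p'-\hg\big)\,\Phi\big(w+\hg\big)\;.
\end{equation}
The Bethe equations are
\begin{gather}
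\tau(w)Q(w)=a(w)Q(w-\gamma)+a(-w)Q(w+\gamma)+4\omega q\big(w^2-\tfrac{\gamma^2}4\big)\Phi\big(w+\hg\big)\Phi\big(w-\hg\big)\;,\label{eq:B1}\\
D(E)\quad\text{divides}\quad F(E)=b(x)\,Q\big(u+\hg\big)+b(-1/x)\,Q\big(u-\hg\big)\;.\label{eq:B2}
\end{gather}
The function $F$ is a polynomial in $E$, because it is invariant under $x\to-1/x$ and its poles at $x=\pm i$ cancel.

For all $L\geq2$ and $\gamma,g,g'>0$, these equations have a unique solution in power series of $\omega$ such that $Q=1$ at $\omega=0$. Our main result is
\begin{equation}\label{eq:main}
\lambda(\omega)=E_1+\dots+E_L-g-g'\;.
\end{equation}
Each order in $\omega$ requires only a triangular linear system and a Euclidean division (section \ref{sec:solve}). For example, with $f(y)=y(y-\gamma)(2y-\gamma)$,
\begin{equation}\label{eq:l12}
\lambda_1=\frac2{M_1}\;,\qquad
\lambda_2=\frac{f(p)+f(p')-f(M_1)+6\gamma(2L+2+g^2+g'^2)-18M_1}{3M_1^3M_2}\;,
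\end{equation}
where the second formula holds for $L\geq3$.

\paragraph{Long chains.}
Put $\ell=L\gamma$ and $M=M_0=p+p'+\ell$. Let $\langle h\rangle=\frac1\pi\int_0^\pi h(2\cos\phi)\,d\phi$ for a function $h(w)$. Given a parameter $\xi$, set
\begin{equation}
r(w)=\sqrt{1+\xi w^2}\;,\quad\sinh\alpha=p\sqrt\xi\;,\quad\sinh\alpha'=p'\sqrt\xi\;,\quad\sinh\beta(w)=w\sqrt\xi\;.
\end{equation}
The averages $\langle1/r\rangle$ and $\langle r\rangle$ are $2/\pi$ times the complete elliptic integrals of parameter $-4\xi$. We define $\lambda_\infty(\omega;\ell,g,g')$ by
\begin{align}
2\arsinh\sqrt\omega&=\alpha+\alpha'+\ell\sqrt\xi\,\langle1/r\rangle\;,\label{eq:par1}\\
\lambda_\infty&=\frac\ell4\Big(2\langle r\rangle\langle1/r\rangle-\langle1/r\rangle^2-1\Big)
+\sum_{\eta=\alpha,\alpha'}\Big\langle w\artanh\Big(\tanh\frac\eta2\,\tanh\frac{\beta}2\Big)\Big\rangle\;.\label{eq:par2}
\end{align}
The values $\omega\geq0$ correspond to $\xi\geq0$. For $-1<\omega<0$, assuming $p\geq p'$, one takes $\alpha=i\varphi$ and lets $\varphi$ grow from $0$ until the right-hand side of \eqref{eq:par1} first reaches $i\pi$.

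The function $\lambda_\infty$ extends analytically to $\cU$. For every compact set $\mathcal C\subset\cU$,
\begin{equation}\label{eq:lim}
\lim_{L\to\infty}\ \sup_{\gamma,g,g'>0}\ \sup_{\omega\in\mathcal C}\ M\,\big|\lambda(\omega)-\lambda_\infty(\omega;L\gamma,g,g')\big|=0\;.
\end{equation}
Since $\lambda_1\simeq2/M$, this controls the relative error. For the coefficient of $\omega^n$, the error in \eqref{eq:lim} is at most $C_n/L$ when $L\geq2n$, with $C_n$ depending only on $n$. We do not obtain a rate for the whole function. Two regimes are contained in \eqref{eq:lim}:
\begin{itemize}
\item For $\gamma=\ell/L$ with $\ell,g,g'$ fixed, $\lambda$ tends to $\lambda_\infty$. This is the crossover between the ballistic chain ($\ell\to0$) and the diffusive one ($\ell\to\infty$).
\item For fixed $\gamma,g,g'$, locally uniformly in $\cU$,
\begin{equation}\label{eq:ssep}
L\,\lambda(\omega)\longrightarrow\frac2\gamma\,\arsinh^2\sqrt\omega\;.
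\end{equation}
This is the function of \cite{DDR,BD} for the exclusion process with hopping rate $2/\gamma$. It confirms, for all real $s$, the prediction of \cite{Z14b}.
\end{itemize}

\section{Transfer matrix and nested Bethe ansatz\label{sec:ba}}

\subsection{Hubbard chain\label{sec:hub}}

We give the correspondence of \cite{MEP} in a form which includes the counting field. For an $L\times L$ matrix $C$, let $\Gamma(C)=\bigoplus_k\bigwedge^kC$ act on the Fock space. For $L\times L$ matrices $X$ and $Y$, put
\begin{equation}
\varrho(X,Y)=\det X\ \Gamma(YX^{-1})\;,\qquad\text{so that}\quad\Tr\varrho(X,Y)=\det(X+Y)\;.
\end{equation}
Up to signs, the entries of $\varrho(X,Y)$ are the maximal minors of the $2L\times L$ matrix $\binom XY$, each occurring once. We identify $\varrho(X,Y)$ with the wedge product of the columns of this matrix. The operators commuting with the number of particles are thus identified with $\bigwedge^L(\CC^L\otimes\CC^2)$, the space of $L$ fermions of spin $1/2$.

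Let $\dG(k)$ be the one-body operator on this space associated with a matrix $k$. Let $\Pi_j$ be the projector on the site $j$, $\mathsf h$ the hopping matrix and $e_{mn}$ the elementary $2\times2$ matrices. From $\Gamma(C)c_j^\dagger=\sum_iC_{ij}c_i^\dagger\Gamma(C)$, its transpose and $\partial\Gamma(C)/\partial C_{ij}=c_i^\dagger\Gamma(C)c_j$, one gets
\begin{gather*}
c_j^\dagger\varrho c_j=\dG(\Pi_j\otimes e_{21})\varrho\;,\qquad c_j\varrho c_j^\dagger=\dG(\Pi_j\otimes e_{12})\varrho\;,\qquad[H,\varrho]=\dG(\mathsf h\otimes1)\varrho\;,\\
n_j\varrho=\dG(\Pi_j\otimes e_{22})\varrho\;,\qquad\varrho n_j=\varrho-\dG(\Pi_j\otimes e_{11})\varrho\;.
\end{gather*}
With $N_j=\dG(\Pi_j\otimes1)$, the generator \eqref{eq:L} becomes
\begin{equation}\label{eq:hub}
\cL=\dG(\cK)-\frac\gamma2\sum_{j=1}^L(N_j-1)^2-g-g'\;,\qquad\cK=-i\,\mathsf h\otimes1+g\,\Pi_1\otimes\sigma+g'\,\Pi_L\otimes\sigma'\;.
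\end{equation}
The second term is $-\gamma$ times the number of doubly occupied sites. The boundary fields are
\[
\sigma=\begin{pmatrix}1-2\rho_a&2(1-\rho_a)e^{-s}\\2\rho_ae^s&2\rho_a-1\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}1-2\rho_b&2(1-\rho_b)\\2\rho_b&2\rho_b-1\end{pmatrix}.
\]
They are traceless involutions and $\Tr(\sigma\sigma')=2+4\omega$. The state $\varrho_0$ and the trace are built on the right and left eigenvectors of $\sigma'$ with eigenvalue $1$.

We now change the basis of $\CC^2$. The first vector is the eigenvector $(1-\rho_b,\rho_b)$ of $\sigma'$ and the second one is an eigenvector of $\sigma$ with eigenvalue $-1$. They are independent because $\omega\neq-1$. If $\omega\neq0$, the second vector can be scaled so that
\begin{equation}\label{eq:gauge}
\sigma=\begin{pmatrix}1&0\\2\omega&-1\end{pmatrix},\qquad\sigma'=\begin{pmatrix}1&2\\0&-1\end{pmatrix},\qquad Z_t=\Tr\big(e^{t\cL}\,\Omega\big)\;,
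\end{equation}
where $\Omega=\varrho(1,0)$ has all spins up and $\Tr$ is still the form $\det(X+Y)$. The last formula extends to $\omega=0$ by continuity. From now on we use \eqref{eq:gauge} with $\omega\in\CC$.

At $\omega=0$, we have $\cL\Omega=0$. Let us show that this eigenvalue is simple and that the others have negative real parts. The operator $\cL$ is triangular with respect to the number of down spins, so we may replace $\sigma'$ by $\sigma$. The Hermitian part of $\cL$ is then a sum of non-positive terms. An eigenvector whose eigenvalue has non-negative real part is killed by each of them. It therefore has no down spin on the first site and is an eigenvector of $\dG(\mathsf h\otimes1)$. Taking commutators with this operator shows that it has no down spin at all. The sector without down spins is spanned by $\Omega$, which proves the claim.

\subsection{Transfer matrix\label{sec:tr}}

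The spin part of the problem is governed by the matrices
\begin{equation}
R(u)=u+\gamma P\;,\qquad K(u)=p+u\sigma\;,\qquad K'(u)=p'+u\sigma'\;,
\end{equation}
where $P$ is the permutation. They solve the Yang--Baxter and reflection equations. We write $\bar R(u)=R(u)/(u+\gamma)$, $\bar K(u)=K(u)/(p+u)$ and $\bar K'(u)=K'(u)/(p'+u)$. Given $u_1,\dots,u_L$, with $\Phi(u)=\prod_j(u^2-u_j^2)$, the transfer matrix on $(\CC^2)^{\otimes L}$ is
\begin{equation*}
\hat\tau\big(u+\hg\big)=\Tr_0\Big(K'_0(u+\gamma)R_{0L}(u+u_L)\cdots R_{01}(u+u_1)K_0(u)R_{01}(u-u_1)\cdots R_{0L}(u-u_L)\Big).
\end{equation*}
We use the following known properties \cite{Skl,CYSW}. The matrices $\hat\tau(w)$ commute. They form an even polynomial in $w$ with leading term $\Tr(\sigma\sigma')\,w^{2L+2}$, and
\begin{equation}\label{eq:fus}
\hat\tau\big(\hg\big)=a\big(\hg\big)\;,\qquad\hat\tau\big(\hg+u_j\big)\,\hat\tau\big(\hg-u_j\big)=a\big(\hg+u_j\big)\,a\big(\hg-u_j\big)\;.
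\end{equation}
In \cite{CYSW} they are written for $\gamma=1$ and for a generic pair $(\sigma,\sigma')$ up to conjugation. Being polynomial identities, they hold in general.

At $u=u_j$, the factor $R_{0j}(0)=\gamma P_{0j}$ appears. The Yang--Baxter equation and the identity $\Tr_0\big(K'_0(u+\gamma)R_{0j}(2u)P_{0j}\big)=2(u+\gamma)K'_j(u)$ then give
\begin{equation}\label{eq:tU}
\hat\tau\big(\hg+u_j\big)=a\big(\hg+u_j\big)\,U_j\;,
\end{equation}
where, the index $j$ being omitted in the middle product,
\begin{align}
U_j={}&\bar R_{j,j+1}(u_j-u_{j+1})\cdots\bar R_{jL}(u_j-u_L)\ \bar K'_j(u_j)\ \bar R_{jL}(u_j+u_L)\cdots\bar R_{j1}(u_j+u_1)\nonumber\\
&\times\bar K_j(u_j)\ \bar R_{j1}(u_j-u_1)\cdots\bar R_{j,j-1}(u_j-u_{j-1})\;.\label{eq:U}
\end{align}

For $\omega\neq0,-1$, the matrices $\sigma$ and $\sigma'$ have no common eigenvector and the usual reference state is lost. Baxter equations with an additional term, such as \eqref{eq:B1}, were introduced for this situation in \cite{CYSW,Nep}. They come with as many Bethe roots as sites, and this device gives the eigenvectors of the XXX chain in \cite{BC} and of the totally asymmetric exclusion process with a counting field in \cite{Cr}. Here we must also identify the solution giving the dominant eigenvalue and prove that its Bethe vector is non-zero. We do so by expanding in the counting parameter, as was done in \cite{PM} for the exclusion process on a ring.

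\subsection{Nested Bethe ansatz\label{sec:nest}}

Let $(D,Q,\tau)$ be the solution of \eqref{eq:B1} and \eqref{eq:B2} constructed in section \ref{sec:solve}. We work over $\CC[[\omega]]$, and we first take $g,g'$ small and then $\gamma$ small.

At $\omega=0$, the polynomial $D$ equals
\[
D_0=b(x)+b(-1/x)=d_L-(g+g')d_{L-1}+gg'd_{L-2}\;,\qquad d_k=\big(x^{k+1}-(-1/x)^{k+1}\big)/u\;.
\]
This is the characteristic polynomial of the tridiagonal matrix
\begin{equation}\label{eq:one}
\psi(n)\mapsto\psi(n+1)-\psi(n-1)+(g\delta_{n1}+g'\delta_{nL})\psi(n)\;.
\end{equation}
Its roots add up to $g+g'$. They are close to $2i\cos\frac{\pi j}{L+1}$, hence simple. Their real parts are positive, since an eigenvector cannot vanish at $n=1$.

We can therefore write $E_j=x_j-1/x_j$ and $u_j=x_j+1/x_j$ with $x_j\in\CC[[\omega]]$. At $\omega=0$, the $x_j$ are close to the unit circle, and the $u_j^2$ are distinct and different from $0$, $p^2$ and $p'^2$. For small $\gamma$, we also have $u_i\pm u_j\neq\pm\gamma$. All the denominators below are thus invertible.

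In section \ref{sec:spin}, we construct a vector $v\in(\CC^2)^{\otimes L}[[\omega]]$ such that
\begin{equation}\label{eq:spin}
U_j\,v=\frac{Q(u_j-\gamma/2)}{Q(u_j+\gamma/2)}\ v\quad(j=1,\dots,L)\;,\qquad v\big|_{\omega=0}=|{\uparrow\cdots\uparrow}\rangle\;.
\end{equation}
We now deduce \eqref{eq:main} from it, using the coordinate Bethe ansatz as in \cite{LCYSW}.

After conjugation by $\mathrm{diag}(i^n)$, the hopping term of $\cK$ is the one in \eqref{eq:one}. A state is a function $\Psi(n_1,\dots,n_L)\in(\CC^2)^{\otimes L}$, antisymmetric under the simultaneous exchange of positions and spins. For $n_1\leq\dots\leq n_L$, we take
\begin{equation}\label{eq:Psi}
\Psi=\sum_y A(y)\,y_1^{n_1}\cdots y_L^{n_L}\;,
\end{equation}
where $y$ runs over the $2^LL!$ tuples obtained from $(x_1,\dots,x_L)$ by permutations and by reflections $x_j\to-1/x_j$. Each term solves the free equation with eigenvalue $\sum_jE_j$.

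The sum \eqref{eq:Psi} is an eigenvector of $\cL+g+g'$ provided that it satisfies the following conditions, in which the spectator variables are not written:
\begin{gather*}
(1+P)\Psi(n,n)=0\;,\\
P\big[\Psi(n-1,n)-\Psi(n,n+1)\big]+\Psi(n,n-1)-\Psi(n+1,n)=\gamma\Psi(n,n)\;,\\
\Psi(0,\dots)=-g\sigma_1\Psi(1,\dots)\;,\qquad\Psi(\dots,L+1)=g'\sigma'_L\Psi(\dots,L)\;.
\end{gather*}
Triple points give no further condition, since an antisymmetric function vanishes there.

Let $s_i$ exchange $y_i$ and $y_{i+1}$, and let $s_0$ and $s_L$ reflect $y_1$ and $y_L$. Write $u(y)=y+1/y$. Separating the eigenspaces of $P$, $\sigma_1$ and $\sigma'_L$, one sees that the conditions hold if
\begin{align}
A(s_iy)&=-P_{i,i+1}\,\bar R_{i,i+1}\big(u(y_{i+1})-u(y_i)\big)\,A(y)\;,\nonumber\\
A(s_0y)&=-\frac{1+gy_1}{1-g/y_1}\ \bar K_1\big(u(y_1)\big)\,A(y)\;,\label{eq:amp}\\
A(s_Ly)&=(-y_L^2)^L\,\frac{y_L-g'}{g'+1/y_L}\ \bar K'_L\big(-u(y_L)\big)\,A(y)\;.\nonumber
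\end{align}
By unitarity and the Yang--Baxter and reflection equations, these formulas define an action of the affine Weyl group of type $C_L$ on the pairs $(y,A)$. The stabilizer of $(x_1,\dots,x_L)$ is the group of translations. It is generated by the elements $s_j\cdots s_{L-1}s_Ls_{L-1}\cdots s_1s_0s_1\cdots s_{j-1}$, which act on $A(x_1,\dots,x_L)$ by
\[
-\frac{b(-1/x_j)}{b(x_j)}\ U_j\;.
\]
By \eqref{eq:spin} and $F(E_j)=0$, these operators fix $v$. Hence \eqref{eq:amp} has a solution with $A(x_1,\dots,x_L)=v$.

At $\omega=0$, the resulting $\Psi$ is $|{\uparrow\cdots\uparrow}\rangle$ times the Slater determinant of the functions
\[
x_j^n-\frac{1+gx_j}{1-g/x_j}\,(-1/x_j)^n\;.
\]
These are eigenvectors of \eqref{eq:one} with distinct eigenvalues, so $\Psi(1,2,\dots,L)\neq0$.

We have shown that the series $\sum_jE_j-g-g'$, which vanishes at $\omega=0$, is a root of the characteristic polynomial of $\cL$. Order by order, this is an identity between rational functions of $(\gamma,g,g')$ which are regular for positive values. It holds on an open set, hence for all positive rates. Since $0$ is a simple eigenvalue at $\omega=0$, the series is the expansion of the eigenvalue issued from $0$. We show in section \ref{sec:prod} that this eigenvalue is $\lambda(\omega)$, which completes the proof of \eqref{eq:main}.

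\section{Zeros, Bethe equations and long chains\label{sec:proofs}}

\subsection{Proof of relations \eqref{eq:prod} and \eqref{eq:lam}\label{sec:prod}}

We show that a non-vanishing property is preserved by each step of the evolution. This strategy was used for the symmetric exclusion process in \cite{BBL}. Here the property concerns a ball of matrices.

Fix $\omega\in\cU$. There is a disc $|y-y_0|<R_0$ which contains $0$ and $\omega$ and whose closure does not contain $-1$. On $\CC^2$, consider the Hermitian form $B(X,Y)=R_0^2|X|^2-|Y-y_0X|^2$. It is positive on $(1,\omega)$ and $(1,0)$, the eigenvectors of $\sigma$ and $\sigma'$ with eigenvalue $1$. It is negative on $(0,1)$ and $(1,-1)$, those with eigenvalue $-1$. Expanding in each eigenbasis gives $\sigma^*B+B\sigma\geq0$ and $\sigma'^*B+B\sigma'\geq0$. Extending $B$ to $\CC^L\otimes\CC^2$, we get $\cK^*B+B\cK\geq0$.

Let $\cO$ be the set of $L$-dimensional subspaces on which $B$ is positive definite. They are the graphs $Y=CX$ with $\|C-y_0\|<R_0$, so $\cO$ is a ball. We say that a linear form $\chi$ on $\bigwedge^L(\CC^L\otimes\CC^2)$ is stable if it does not vanish on the wedge product of a basis of any $W\in\cO$.

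The form $\Tr$ is stable, because $\det(1+C)\neq0$ on this ball. If $\chi$ is stable, so is $\chi\circ e^{\varepsilon\dG(\cK)}$ for $\varepsilon\geq0$, because $e^{\varepsilon\cK}$ maps $\cO$ into itself.

Let us show that $\chi\circ\kappa^{(N_j-1)^2}$ is also stable for $0\leq\kappa\leq1$. For $W\in\cO$, we have
\[
\chi\big(\zeta^{N_j-1}W\big)=\chi_-\zeta^{-1}+\chi_0+\chi_+\zeta\;.
\]
For $|\zeta|=1$, the operator $\zeta^{N_j}$ comes from an isometry of $B$, so this function does not vanish on the unit circle. Its winding number is independent of $W$, and it is zero for $C=y_0$, where the function is constant. The function can therefore be written $c\,(1-z_1/\zeta)(1-z_2\zeta)$ with $c\neq0$ and $|z_1|,|z_2|<1$. Then
\[
\chi\big(\kappa^{(N_j-1)^2}W\big)=\chi_0+\kappa(\chi_-+\chi_+)=\frac c2\Big[(1+\kappa)(1-z_1)(1-z_2)+(1-\kappa)(1+z_1)(1+z_2)\Big]\;.
\]
Each number $(1-z_i)/(1+z_i)$ has positive real part, so their product is not in $(-\infty,0]$. The bracket is thus non-zero.

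By the Trotter formula, the non-zero form $\Tr\circ\,e^{t\cL}$ is a limit of stable forms. It is stable by Hurwitz's theorem. Since $\Omega$ corresponds to $C=0$, we get $Z_t\neq0$ for all $\omega\in\cU$.

The function $Z_t$ is entire in $\omega$ and equals $1$ at $\omega=0$. A diagonal change of basis replaces both off-diagonal entries in \eqref{eq:gauge} by $2\sqrt\omega$, so $Z_t$ has order at most $1/2$. Hadamard's theorem now gives \eqref{eq:prod}.

For small $\omega$, let $\lambda(\omega)$ be the eigenvalue of $\cL$ issued from $0$. By section \ref{sec:hub}, $Z_te^{-t\lambda(\omega)}$ converges uniformly near $0$ to a function equal to $1$ at $0$. So \eqref{eq:lam} holds near $0$, and $t^{-1}\sum_iT_i(t)\to\lambda_1$. On a compact set $\mathcal C\subset\cU$, we have $|\log(1+\omega T)|\leq c_{\mathcal C}\,T$ for all $T\in(0,1]$. Vitali's theorem extends the convergence to $\cU$, and gives the bound
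\begin{equation}\label{eq:bound}
|\lambda(\omega)|\leq c_{\mathcal C}\,\lambda_1\qquad(\omega\in\mathcal C)\;,
\end{equation}
where $c_{\mathcal C}$ depends neither on $L$ nor on the rates.

\subsection{Solution of equations \eqref{eq:B1} and \eqref{eq:B2}\label{sec:solve}}

For an even polynomial $h$, set
\[
\Delta h=\frac{a(w)\big(h(w-\gamma)-h(w)\big)+a(-w)\big(h(w+\gamma)-h(w)\big)}{w^2-\gamma^2/4}\;.
\]
This is an even polynomial. Indeed, the numerator is even with at most a simple pole at $0$, and it vanishes at $\gamma/2$ because $a(-\gamma/2)=0$. From $a(w)=w^{2L+2}\big(1+(M_1+\gamma/2)/w+\dots\big)$, we get
\begin{equation}\label{eq:lead}
\Delta1=0\;,\qquad\Delta w^{2k}=-4k\gamma M_k\,w^{2L+2k-2}+\text{lower terms}\;.
\end{equation}
The numbers $M_1,\dots,M_L$ are positive.

Equation \eqref{eq:B1} at $w=\gamma/2$ gives $\tau(\gamma/2)=a(\gamma/2)$. Hence
\[
\tau=a(w)+a(-w)+\big(w^2-\tfrac{\gamma^2}4\big)\big(4\omega w^{2L}+\pi(w)\big)\;,
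\]
where $\pi$ is even of degree at most $2L-2$. Equation \eqref{eq:B1} becomes
\begin{equation}
\Delta Q-\pi Q=4\omega\Big(w^{2L}Q-q\,\Phi\big(w+\hg\big)\Phi\big(w-\hg\big)\Big)\;.
\end{equation}
The right-hand side has degree at most $4L-2$.

We denote by a subscript $n$ the coefficient of $\omega^n$. At order $0$, we have $Q_0=1$ and $\pi_0=0$, and \eqref{eq:B2} gives $D_0=F_0$. At order $n\geq1$, the equation says that $\Delta_0Q_n-\pi_n$ is an even polynomial of degree at most $4L-2$ determined by the lower orders. By \eqref{eq:lead}, the polynomials $\Delta_0w^{2k}$ ($1\leq k\leq L$) and $w^{2k}$ ($0\leq k<L$) form a triangular basis of such polynomials. Thus $Q_n$ and $\pi_n$ exist and are unique.

Next, write \eqref{eq:B2} as $F=D\widetilde D$ with $\widetilde D_0=1$. At order $n$, the polynomial $D_0\widetilde D_n+D_n$ is known and $\deg D_n<L$. So $D_n$ and $\widetilde D_n$ follow from a Euclidean division by $D_0$.

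This proves existence and uniqueness. All the coefficients are rational in the rates and regular for positive rates. For $n\leq L$, the same induction shows that $\Delta_0Q_n-\pi_n$ has degree at most $2L+2n-2$. Therefore
\begin{equation}\label{eq:deg}
\deg Q_n\leq2n\quad\text{for all }n\;,\qquad q=O(\omega^L)\;.
\end{equation}

\subsection{Proof of relation \eqref{eq:spin}\label{sec:spin}}

Write $w_j^\pm=\gamma/2\pm u_j$. Since $\Phi(u_j)=0$, equation \eqref{eq:B1} gives
\begin{equation}\label{eq:tj}
\tau(w_j^\pm)\,Q(w_j^\pm)=a(w_j^\pm)\,Q(w_j^\mp)\;.
\end{equation}
Hence $\tau$ satisfies the relations \eqref{eq:fus}, and it has the same leading term as $\hat\tau$. We can thus write
\[
\hat\tau(w)-\tau(w)=\sum_{k=1}^LY_k\,\big(w^2-\tfrac{\gamma^2}4\big)^k\;,
\]
with commuting matrices $Y_k$. Subtracting the relations \eqref{eq:fus} for $\hat\tau$ and for $\tau$, we obtain
\[
\sum_{k=1}^L\mathsf J_{jk}\,Y_k=0\;,\qquad\mathsf J_{jk}=\tau(w_j^-)\,u_j^k(u_j+\gamma)^k+\hat\tau(w_j^+)\,u_j^k(u_j-\gamma)^k\;.
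\]
All these matrices commute, so Cramer's rule gives $Y_k\det\mathsf J=0$ for every $k$. The vector $v=\det\mathsf J\,|{\uparrow\cdots\uparrow}\rangle$ therefore satisfies $\hat\tau(w)v=\tau(w)v$. With \eqref{eq:tU} and \eqref{eq:tj}, this is the first part of \eqref{eq:spin}.

At $\omega=0$, every factor of \eqref{eq:U} fixes $|{\uparrow\cdots\uparrow}\rangle$. So $\mathsf J_{jk}$ acts on this vector as the number
\[
a(w_j^-)\,u_j^k(u_j+\gamma)^k+a(w_j^+)\,u_j^k(u_j-\gamma)^k=2\gamma(p+p')\,\Phi'(u_j)\,u_j^{2k+1}+O(\gamma^2)\;.
\]
Here the $u_j$ do not depend on $\gamma$, and their squares are distinct and non-zero. The determinant of these numbers is then non-zero for small $\gamma>0$. Dividing $v$ by it ends the proof.

\subsection{Proof of relation \eqref{eq:l12}\label{sec:red}}

We show that, for the orders $n<L$, the polynomial $D$ can be eliminated from the Bethe equations. All functions are expanded at large $x$, or equivalently at large $u$ or $w$. Let $\cI_k$ be the set of series whose coefficient of $\omega^n$ has degree at most $2n-k$ for all $n$. Then $\cI_k\cI_l\subset\cI_{k+l}$.

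By \eqref{eq:deg}, $Q$ and $\log Q$ are in $\cI_0$. The function
\begin{equation}
G(u)=\log\frac{Q(u+\gamma/2)}{Q(u-\gamma/2)}=\sum_{k\ \mathrm{odd}}G^{(k)}\,(x^k+x^{-k})
\end{equation}
is in $\cI_1$, and it is an odd polynomial in $u$ at each order. The ratio $\epsilon=b(-1/x)/b(x)$ is in $\cI_{2L}$. Hence
\[
\log\frac D{D_0}+\log\widetilde D=\log\frac F{D_0}=\log Q\big(u+\hg\big)+\log\frac{1+\epsilon\,e^{-G}}{1+\epsilon}\;,
\]
and the last term is in $\cI_{2L+1}$.

Any Laurent series in $1/x$ is uniquely the sum of a polynomial in $E$ and of a term $O(1/x)$, and this splitting preserves $\cI_k$. On the left-hand side, the two parts are $\log\widetilde D$ and $\log(D/D_0)$. On the right-hand side, $\log Q(u+\gamma/2)-G/2$ is even in $u$, so it is a polynomial in $E$ at each order. The same is true of $x^k-x^{-k}$ for odd $k$. We conclude that
\begin{equation}\label{eq:DG}
\log\frac D{D_0}\in\sum_{k\ \mathrm{odd}}G^{(k)}x^{-k}+\cI_{2L+1}\;.
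\end{equation}
By \eqref{eq:main}, the coefficient of $1/x$ on the left is $-\lambda$. Therefore
\begin{equation}\label{eq:lG}
\lambda=-G^{(1)}=-\tfrac12\big\langle w\,G(w)\big\rangle\pmod{\omega^L}\;.
\end{equation}

The sum in \eqref{eq:DG} is odd in $x$, so it cancels in the product $D(E)D(-E)$. This is what decouples the two Bethe equations. It gives
\[
\Phi\in\Phi_*\cdot(1+\cI_{2L})\;,\qquad\Phi_*(u)=(-1)^Lb(x)b(-x)=\frac{x^{2L}(x^2-g^2)(x^2-g'^2)}{(1+x^2)^2}\;.
\]
Let $a_*$ be the function $a$ with $\Phi$ replaced by $\Phi_*$, and let $V=\frac12\log\big(a_*(w)/a_*(-w)\big)$. Explicitly,
\begin{equation}\label{eq:V}
V=\artanh\frac\gamma{2w}+\artanh\frac{p-\gamma/2}w+\artanh\frac{p'-\gamma/2}w+\frac12\log\frac{\Phi_*(w+\gamma/2)}{\Phi_*(w-\gamma/2)}\;.
\end{equation}
We divide \eqref{eq:B1} by $Q(w)$ and by $\sqrt{a_*(w)a_*(-w)}=w^{2L+2}\big(1+O(w^{-2})\big)$. The last term of \eqref{eq:B1} is $O(\omega^{L+1})$ by \eqref{eq:deg}. The errors in $\cI_{2L}$ are $O(w^{-2})$ at the orders $n<L$. With $S=\gamma\log Q$, we obtain, modulo $\omega^L$,
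\begin{equation}\label{eq:red}
\exp\Big(V+\frac{S(w-\gamma)-S(w)}\gamma\Big)+\exp\Big(-V+\frac{S(w+\gamma)-S(w)}\gamma\Big)=2+4\omega+O(w^{-2})\;.
\end{equation}

Here $S_0=0$, and $S_n$ is even, has degree at most $2n$ and vanishes at $0$. At order $n$, the term linear in $S_n$ sends $w^{2k}$ to $-4kM_k\,w^{2k-2}+\dots$. The other terms have degree at most $2n-2$ and involve only lower orders. So \eqref{eq:red} determines $S_n$. Its coefficients are polynomials in $\gamma$, in the coefficients of $V$ and in $1/M_1,\dots,1/M_n$.

In particular, $V=V_1/w+V_3/w^3+\dots$ with $V_1=M_1+\gamma/2$ and
\[
V_3=\frac{(2L+1)\gamma^3}{24}+\frac{(p-\gamma/2)^3+(p'-\gamma/2)^3}3+\gamma\,(2L+2+g^2+g'^2)\;.
\]
The first two orders of \eqref{eq:red} and \eqref{eq:lG} give $S_1=-w^2/M_1$, $\lambda_1=2/M_1$ and
\[
\lambda_2=\frac{2V_3-\frac23V_1^3+2\gamma M_1^2-6M_1}{M_1^3M_2}\;,
\]
which is \eqref{eq:l12}.

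\subsection{Proof of relations \eqref{eq:lim} and \eqref{eq:ssep}\label{sec:lim}}

We first treat each coefficient $\lambda_n$. Put $w=M\tilde w$, $\gamma=M\tilde\gamma$ and $S(w)=M\tilde S(\tilde w)$. Equation \eqref{eq:red} keeps its form, with $0<\tilde\gamma\leq1/L$ and $M_k/M=1-k\tilde\gamma$.

In \eqref{eq:V}, the factor $x^{2L}$ of $\Phi_*$ contributes
\[
\ell\int_{-1/2}^{1/2}\frac{dy}{\sqrt{(w+y\gamma)^2-4}}\;,
\]
and $L$ appears nowhere else. The coefficients of $V$ in powers of $1/\tilde w$ are therefore polynomials in $\tilde\gamma$ and in
\[
\mu=(p,p',\ell,g,g',1)/M\in[0,1]^6\;.
\]
By \eqref{eq:lG}, for $n<L$, the quantity $M\lambda_n$ is a polynomial in $\mu$, $\tilde\gamma$ and the $(1-k\tilde\gamma)^{-1}$ with $k\leq n$. This polynomial does not depend on $L$. For $L\geq2n$, it differs from its value at $\tilde\gamma=0$ by at most $C_n/L$, uniformly in $\mu$.

We now compute this value. At $\tilde\gamma=0$, in the original variables, we have $G=S'$ and \eqref{eq:red} reads
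\begin{equation}\label{eq:cl}
\cosh(V-G)=1+2\omega+O(w^{-2})\;,
\end{equation}
with
\[
V=\artanh\frac pw+\artanh\frac{p'}w+\frac\ell{\sqrt{w^2-4}}=\int\frac{m(dy)}{w-y}\;.
\]
The even measure $m$ is the sum of half the Lebesgue measures on $[-p,p]$ and on $[-p',p']$, and of $\ell$ times the arcsine law $\langle\cdot\rangle$. Its mass is $M$.

Consider the following expression, of the usual one-cut form, as a power series in $\xi$:
\begin{equation}\label{eq:Gsol}
G(w)=\int\Big(1-\frac{r(w)}{r(y)}\Big)\frac{m(dy)}{w-y}=-\xi w\int\frac{m(dy)}{r(y)\big(r(y)+r(w)\big)}\;.
\end{equation}
It vanishes at $\xi=0$, and its coefficient of $\xi^n$ is an odd polynomial of degree at most $2n-1$. Moreover,
\[
(V-G)^2=(1+\xi w^2)\Big(\int\frac{m(dy)}{r(y)(w-y)}\Big)^2=\theta^2+O(w^{-2})\;,\qquad\theta=\sqrt\xi\int\frac{m(dy)}{r(y)}\;.
\]
So \eqref{eq:cl} holds when $\omega=\sinh^2(\theta/2)=M^2\xi/4+\dots$, which is \eqref{eq:par1}. By uniqueness, \eqref{eq:Gsol} is the solution. Relation \eqref{eq:lG} then gives the value
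\begin{equation}\label{eq:dbl}
\frac\xi2\int m(dy)\,\Big\langle\frac{w^2}{r(y)\big(r(y)+r(w)\big)}\Big\rangle\;.
\end{equation}
For the arcsine part of $m$, we write $\xi w^2=r(w)^2-1$ and symmetrize in $y$ and $w$. This gives the first term of \eqref{eq:par2}. For the two other parts, we put $y\sqrt\xi=\sinh z$ and use
\[
\int_0^\eta\frac{\sinh\beta\ dz}{\cosh z+\cosh\beta}=2\artanh\Big(\tanh\frac\eta2\,\tanh\frac\beta2\Big)\;.
\]
Thus \eqref{eq:dbl} is $\lambda_\infty$, and the estimate on the coefficients is proved.

It remains to pass from the coefficients to the functions. Since $M\lambda_1=2M/M_1\leq4$, the bound \eqref{eq:bound} shows that the functions $M\lambda$ are locally bounded on $\cU$, uniformly in $L$ and in the rates. Take first $\gamma=\ell/L$ with $\ell,g,g'$ fixed. By Vitali's theorem, $\lambda$ converges on $\cU$ to an analytic function. This limit satisfies the same bound and equals $\lambda_\infty$ near $0$.

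The equality propagates along the parametrizations given after \eqref{eq:par2}, because these are analytic and stay in $\cU$. They cover all $\omega>-1$:
\begin{itemize}
\item For $\xi\geq0$, $\theta$ increases from $0$ to $\infty$.
\item For $\alpha=i\varphi$ and $p>p'$, we have $p>2$. All the terms are then analytic for $0\leq\varphi<\pi$, and $\theta\to i\pi$ as $\varphi\to\pi$.
\item For $\alpha=i\varphi$ and $p=p'$, they are analytic for $0\leq\varphi<\pi/2$, and $\theta/i\geq2\varphi$.
\end{itemize}

The functions $M(\lambda-\lambda_\infty)$ now form a normal family on $\cU$. Along any sequence of rates with $L\to\infty$, their Taylor coefficients at $0$ tend to zero. Every limit point of such a sequence therefore vanishes, which proves \eqref{eq:lim}.

Finally, for fixed rates and $L\to\infty$, we have $\tilde\gamma\to0$ and $\mu\to(0,0,1,0,0,0)$. In the rescaled variables, $m$ becomes the unit mass at $0$. Then $\theta^2=\xi$, $G=(1-r(\tilde w))/\tilde w$, and the limit of $M\lambda$ is $-G'(0)=\theta^2/2$, order by order. By normality, $M\lambda\to2\arsinh^2\sqrt\omega$ on $\cU$. Since $M\sim L\gamma$, this is \eqref{eq:ssep}.

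\begin{thebibliography}{99}

\bibitem{Z10} M. \v Znidari\v c, \textit{Exact solution for a diffusive nonequilibrium steady state of an open quantum chain}, J. Stat. Mech. (2010) L05002.

\bibitem{MEP} M. V. Medvedyeva, F. H. L. Essler and T. Prosen, \textit{Exact Bethe ansatz spectrum of a tight-binding chain with dephasing noise}, Phys. Rev. Lett. 117 (2016) 137202, arXiv:1606.09122.

\bibitem{LCYSW} Y.-Y. Li, J. Cao, W.-L. Yang, K. Shi and Y. Wang, \textit{Exact solution of the one-dimensional Hubbard model with arbitrary boundary magnetic fields}, arXiv:1311.0432.

\bibitem{Alba} V. Alba, \textit{Free fermions with dephasing and boundary driving: Bethe Ansatz results}, arXiv:2309.12978.

\bibitem{Z14a} M. \v Znidari\v c, \textit{Exact large-deviation statistics for a nonequilibrium quantum spin chain}, Phys. Rev. Lett. 112 (2014) 040602, arXiv:1310.3670.

\bibitem{Z14b} M. \v Znidari\v c, \textit{Large-deviation statistics of a diffusive quantum spin chain and the additivity principle}, Phys. Rev. E 89 (2014) 042140, arXiv:1401.7341.

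\bibitem{CGLP} F. Carollo, J. P. Garrahan, I. Lesanovsky and C. P\'erez-Espigares, \textit{Fluctuating hydrodynamics, current fluctuations, and hyperuniformity in boundary-driven open quantum chains}, Phys. Rev. E 96 (2017) 052118.

\bibitem{CRD} J. Costa, P. Ribeiro and A. De Luca, \textit{Emergence of universality in transport of noisy free fermions}, arXiv:2504.00188.

\bibitem{DDR} B. Derrida, B. Dou\c cot and P.-E. Roche, \textit{Current fluctuations in the one-dimensional symmetric exclusion process with open boundaries}, J. Stat. Phys. 115 (2004) 717.

\bibitem{BD} T. Bodineau and B. Derrida, \textit{Current fluctuations in nonequilibrium diffusive systems: an additivity principle}, Phys. Rev. Lett. 92 (2004) 180601.

\bibitem{IFS} T. Ishiyama, K. Fujimoto and T. Sasamoto, \textit{Exact current fluctuations in a tight-binding chain with dephasing noise}, arXiv:2504.06989.

\bibitem{AI} A. G. Abanov and D. A. Ivanov, \textit{Allowed charge transfers between coherent conductors driven by a time-dependent scatterer}, Phys. Rev. Lett. 100 (2008) 086602.

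\bibitem{Skl} E. K. Sklyanin, \textit{Boundary conditions for integrable quantum systems}, J. Phys. A 21 (1988) 2375.

\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi and Y. Wang, \textit{Off-diagonal Bethe ansatz solution of the XXX spin-chain with arbitrary boundary conditions}, Nucl. Phys. B 875 (2013) 152, arXiv:1306.1742.

\bibitem{Nep} R. I. Nepomechie, \textit{An inhomogeneous T-Q equation for the open XXX chain with general boundary terms: completeness and arbitrary spin}, J. Phys. A 46 (2013) 442002.

\bibitem{BC} S. Belliard and N. Cramp\'e, \textit{Heisenberg XXX model with general boundaries: eigenvectors from algebraic Bethe ansatz}, SIGMA 9 (2013) 072.

\bibitem{Cr} N. Cramp\'e, \textit{Algebraic Bethe ansatz for the totally asymmetric simple exclusion process with boundaries}, J. Phys. A 48 (2015) 08FT01.

\bibitem{PM} S. Prolhac and K. Mallick, \textit{Current fluctuations in the exclusion process and Bethe ansatz}, J. Phys. A 41 (2008) 175002.

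\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, \textit{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009) 521.

\end{thebibliography}

\end{document}
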